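\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\tr}{tr}

\title{Arcs in $\mathbb{C}^2$ pierced by few points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a set of $n$ points in the plane with no three collinear, and let $R$ be a set disjoint from $P$ which meets every line spanned by $P$. Keller and Pinchasi, following Mili\'cevi\'c, conjectured that if $|R|=n$ then $P\cup R$ lies on a cubic curve. We prove this for all large $n$, over the complex numbers as well as the reals, and we classify the configurations with $|R|\le n+K$ for each fixed $K$. We also show that the conjecture fails for $n=6$.
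\end{abstract}

\maketitle

\section{Introduction}

An \emph{arc} is a finite set of points in the projective plane, no three of them collinear. A set $R$ \emph{pierces} an arc $P$ if it is disjoint from $P$ and meets every line through two points of $P$. Erd\H{o}s and Purdy~\cite{EP} asked how small $R$ can be. If $|P|=n$, the lines through a single point of $P$ show that $|R|\ge n-1$. In the real plane, Ackerman, Buchin, Knauer, Pinchasi and Rote~\cite{ABKPR} proved that $|R|\ge n$ once $n>4$. Two families have $|R|=|P|$.
\begin{enumerate}
\item[(i)] $P$ is the vertex set of a regular polygon, and $R$ is the set of directions of its sides and diagonals, viewed as points at infinity.
\item[(ii)] $H$ is a finite subgroup of the group of smooth points of an irreducible cubic, $a$ is a smooth point with $3a\notin H$, and
\[
P=a+H,\qquad R=-2a+H.
\]
\end{enumerate}
We call these pairs $(P,R)$, and their projective images, \emph{coset configurations}. Each lies on a cubic curve, which in case (i) is a conic together with a line. This suggests the following.

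\begin{conjecture}[{\cite[Conjecture 1.2]{KP}, after \cite{Mil}}]\label{conj}
If an arc $P$ of $n$ points in the real plane is pierced by a set $R$ of $n$ points, then $P\cup R$ lies on a cubic curve.
\end{conjecture}

The conjecture is known under extra hypotheses. Jamison~\cite{Jam} treated the case where $R$ is collinear, and Pilatte~\cite{Pil} extended his classification to $n+1$ collinear piercing points. Keller and Pinchasi~\cite{KP} proved the conjecture when each line is pierced outside the segment joining its two points of $P$. Makhul and Pinchasi~\cite{MP} assumed that $P\cup R$ lies on a cubic and found the coset structure when $|R|<3n/2$. We prove the conjecture for large $n$ with no extra hypothesis, and in the complex plane.

\begin{theorem}\label{thm:main}
For every $K\ge0$ there is $n_0(K)$ such that the following holds. Let $P\subset\CP^2$ be an arc of $n\ge n_0$ points, pierced by a set $R$ of at most $n+K$ points. Then there is a coset configuration $(P_0,R_0)$ with
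\[
P\subset P_0,\qquad R_0\subset R.
\]
In particular, if $|R|\le n$ then $(P,R)$ is itself a coset configuration.
\end{theorem}

If $P$ and $R$ are real then so is the cubic, since each of its components is determined by the real points of $P\cup R$ on it. Some lower bound on $n$ is necessary.

\begin{proposition}\label{prop:six}
Conjecture~\ref{conj} is false for $n=6$.
\end{proposition}

We have not computed $n_0$, and we do not know the largest $n$ for which the conjecture fails.

Our plan comes from Cohen's work~\cite{Coh} on complex Sylvester--Gallai configurations, which in turn builds on Green and Tao~\cite{GT}. Cohen classifies the large configurations that lie mostly on a curve of bounded degree, in three steps. The first step reduces the curve to lines, conics and cubics by means of the following theorem of Elekes--Szab\'o type.

\begin{theorem}[Raz, Sharir and de Zeeuw {\cite[Theorem 6.1]{RSZ}}]\label{thm:RSZ}
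Let $\gamma_1,\gamma_2,\gamma_3$ be irreducible complex plane curves of degree at most $d$, possibly equal, and let $S_i\subset\gamma_i$ have at most $n$ points. If $\gamma_1\cup\gamma_2\cup\gamma_3$ is neither a line nor a cubic, then $S_1\times S_2\times S_3$ contains $O_d(n^{11/6})$ collinear triples of distinct points.
\end{theorem}

The second step isolates one cubic. It uses an incidence bound for M\"obius transformations to show that a large set cannot respect two different group structures on the same curve. The third step upgrades approximate group structure to a subgroup. We carry out these steps for pierced arcs in Sections~\ref{sec:inter}--\ref{sec:end}.

We are not given a curve to start from, so most of our work goes into finding one. A version of Segre's lemma of tangents~\cite{Seg} attaches to each $p\in P$ a polynomial $A_p$ of degree at most $K+1$, and the point piercing the line $pq$ can be computed from $A_p$ and $A_q$. Segre's lemma was applied to arcs pierced by $n-1$ points by Blokhuis, Marino and Mazzocca~\cite{BMM}. The polynomials $A_p$ let us lift the configuration to transversal surfaces in $\C^4$. We then partition $\C^4$ in the manner of Solymosi and Tao~\cite{ST} and find nearly $n$ copies of a bounded complete bipartite graph in $P$, all pierced by the same points of $R$. Solymosi~\cite{Sol} used small configurations of nearby points in a related way, under an order hypothesis in the real plane. Our copies move in an algebraic family. If a vertex has only one degree of freedom, it traces the curve we want.

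A vertex may have two degrees of freedom. Suppose, for example, that each line $p_iq_j$ is pierced at the midpoint of $p_i$ and $q_j$. We can then translate all the $p_i$ by any vector and all the $q_j$ by its negative. There are arcs with only $n^{1+o(1)}$ midpoints~\cite{Pach}, and the partition argument loses factors of $n^{o(1)}$, so it cannot exclude this case. We show that such a motion forces almost all the $A_p$ to be restrictions of one polynomial. That contradicts an inequality which is sensitive to the constant in $|R|=(1+o(1))n$.

\section{Notation}

We fix $K$ and suppose that Theorem~\ref{thm:main} has counterexamples $(P,R)$ with $n=|P|\to\infty$. The notation $o(1)$ refers to this sequence, and we pass to subsequences freely. All constants may depend on $K$.

We choose affine coordinates in which the points of $P\cup R$ are finite and have distinct first coordinates, and we write $z=(z_x,z_y)$. The line $y=tx+h$ is the point $(t,h)$ of the dual plane. The lines through $z$ form a line $z^*$ in the dual plane, parametrized by the slope $t$. The restriction of a function $B(t,h)$ to $z^*$ is
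\[
B|_z(t)=B(t,z_y-tz_x).
\]

A \emph{pair} is an ordered pair $(p,q)$ of distinct points of $P$. It is \emph{simple} if the line $pq$ contains exactly one point of $R$, and that point is its \emph{label}. Since $P$ is an arc, a simple pair is determined by its label together with either of its entries.

\section{Algebraic structure of pierced arcs}

\subsection{The group law}
We use the following classical fact; see \cite[Section 3]{Coh}.

\begin{theorem}\label{thm:group}
Let $X$ be an irreducible cubic, or the union of an irreducible conic and a line. There are an abelian group $G$ and a map $\rho$ from the smooth locus of $X$ to $G$, bijective on each component, with the following property. Three smooth points, with as many on each component as its degree, are cut out by a line (counting multiplicity) if and only if their images sum to zero. For a conic and a line, $G=\C^\times$ if they meet twice and $G=\C$ if they are tangent.
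\end{theorem}

\subsection{The lemma of tangents}
For $p\in P$ define
\[
A_p(t)=\frac{\prod_{r\in R}\bigl(r_y-p_y-t(r_x-p_x)\bigr)}{\prod_{z\in P\setminus\{p\}}\bigl(z_y-p_y-t(z_x-p_x)\bigr)}.
\]

\begin{lemma}\label{lem:segre}
Each $A_p$ is a nonzero polynomial of degree at most $K+1$. A pair $(p,q)$ of slope $t$ is simple if and only if $A_p(t)\ne0$, so only $O(n)$ pairs are not simple. If $(p,q)$ is simple with label $r$, then
\begin{equation}\label{eq:segre}
\frac{A_p(t)}{p_x-r_x}=-\frac{A_q(t)}{q_x-r_x}.
\end{equation}
\end{lemma}

\begin{proof}
The roots of the denominator are the $n-1$ distinct slopes from $p$ to the other points of $P$. Each is a root of the numerator, and it is a multiple root exactly when the corresponding pair is not simple. This gives the first two claims.

Let $\lambda(z)=z_y-tz_x-h$ be the equation of the line $pq$, and put
\[
c=\prod_{r'\in R\setminus\{r\}}\lambda(r')\Big/\prod_{z\in P\setminus\{p,q\}}\lambda(z).
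\]
Cancelling the factors that vanish at $t$ gives
\[
A_p(t)=c\,\frac{r_x-p_x}{q_x-p_x},\qquad A_q(t)=c\,\frac{r_x-q_x}{p_x-q_x}.
\]
These two identities imply \eqref{eq:segre}.
\end{proof}

\subsection{Containers}
For a nonzero polynomial $B(t,h)$ of degree at most $K+1$, considered up to scaling, the \emph{class} of $B$ is
\[
S_B=\{p\in P: A_p\text{ is a scalar multiple of }B|_p\}.
\]
A \emph{container} is either a class or the intersection of $P$ with an irreducible conic. We refer to these as the two types of container.

\begin{lemma}\label{lem:overlap}
There is a constant $\kappa$ such that two containers of the same type share at most $\kappa$ points. Consequently, let $V\subset P$ have $N$ points with $N$ large, and consider the containers $S$ of one type with $|S\cap V|\ge N^{0.55}$. Then $\sum_S|S\cap V|\le2N$, and only $O(N^{0.9})$ points of $V$ lie in two of these containers.
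\end{lemma}

\begin{proof}
Two conics share at most four points. Let $B,B'$ be non-proportional. The points $z$ for which $B|_z$ and $B'|_z$ are linearly dependent form an algebraic set of bounded degree. We claim that its components are points and lines, in which case it contains $O(1)$ points of $P$. If not, we could choose $z$ in this set so that $z^*$ avoids the finitely many base points of $B/B'$ and is not a component of $BB'=0$. But a nonconstant rational function remains nonconstant on a line avoiding its base points.

The union of $j$ of the sets $S\cap V$ has at least $\sum|S\cap V|-\kappa j^2$ points. Taking $j=\lceil 2N^{0.45}\rceil$ would give more than $N$ points, so there are fewer containers than this. Both remaining claims follow.
\end{proof}

We next show that no class is almost all of $P$. The argument is related to the rank bounds for design matrices in~\cite{DSW}. It uses \emph{radial isotropic position}: suppose nonzero vectors in $\C^4$ carry positive weights summing to $1$, and every subspace of dimension $j\in\{1,2,3\}$ carries weight less than $j/4$. Then, after a linear change of coordinates, the weighted sum of the orthogonal projections onto the vectors is $\frac14I$. See \cite{Bar,For} for the real case. The complex case is an instance of the Kempf--Ness theorem~\cite{KN}, and the coordinates are found by minimizing the weighted sum of $\log|gv|$ over $g\in SL_4(\C)$.

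\begin{lemma}\label{lem:noclass}
No class contains $(1-o(1))n$ points.
\end{lemma}

\begin{proof}
Suppose $S_B$ does, and write $A_p=c_pB|_p$ for $p\in S_B$. Put $c_p=1$ for the other points of $P$, and define
\[
\tilde p=c_p^{-1}(p_x,p_y,1),\qquad \tilde r=(r_x,r_y,1).
\]
For a simple pair in $S_B$ with label $r$, equation \eqref{eq:segre} gives $(p_x-r_x)/c_p+(q_x-r_x)/c_q=0$. Since $p,q,r$ lie on a nonvertical line, $\tilde p+\tilde q$ is a multiple of $\tilde r$. Hence, for $(1-o(1))n^2$ triples $(p,q,r)$, the three vectors
\[
a_p=(\tilde p,1),\qquad b_q=(\tilde q,-1),\qquad e_r=(\tilde r,0)
\]
span a two-dimensional subspace of $\C^4$.

Give each of the families $(a_p)_{p\in P}$, $(b_q)_{q\in P}$, $(e_r)_{r\in R}$ total weight $1/3$, spread uniformly. A one-dimensional subspace carries weight $o(1)$. A two-dimensional subspace contains at most two $a_p$ and two $b_q$, because $P$ is an arc, so it carries weight at most $1/3+o(1)$. The same holds for a hyperplane containing $(0,0,0,1)$. Any other hyperplane contains at most one of $a_p,b_p$ for each $p$, and so carries weight at most $2/3$. We may therefore pass to radial isotropic position and normalize all the vectors to length one.

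Let $M_1,M_2,M_3$ be the averages of the orthogonal projections over the three families. They have trace $1$ and sum to $\frac34I$. We have $\tr M_1^2,\tr M_2^2\ge1/4$. Since the $e_r$ lie in a hyperplane, $\tr M_3^2\ge1/3$. Thus
\[
\tr M_1M_2+\tr M_1M_3+\tr M_2M_3\le\frac12\Bigl(\frac94-\frac14-\frac14-\frac13\Bigr)=\frac{17}{24}.
\]
On the other hand, the Gram matrix of one of our triples has trace $3$ and rank $2$, so its squared Frobenius norm is at least $9/2$. This means that
\[
|\langle a_p,b_q\rangle|^2+|\langle a_p,e_r\rangle|^2+|\langle b_q,e_r\rangle|^2\ge\frac34.
\]
Sum over the triples. Any two entries of a triple determine the third, and $|R|\le(1+o(1))n$, so we obtain $3/4\le17/24+o(1)$. This is false.
\end{proof}

\subsection{Flexible frames}
An \emph{$s$-frame} is a tuple $(p_1,\dots,p_s;q_1,\dots,q_s)$ of distinct points of $P$ in which every pair $(p_i,q_j)$ is simple. The $p_i$ are its \emph{left vertices} and the $q_j$ its \emph{right vertices}. A \emph{flex} assigns to each vertex $z$ a polynomial $u_z(t)$ of degree at most one, in such a way that
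\begin{equation}\label{eq:flex}
\frac{u_p(t)}{p_x-r_x}=\frac{u_q(t)}{q_x-r_x}
\end{equation}
for every left vertex $p$ and right vertex $q$, where $t$ and $r$ are the slope and label of $(p,q)$. If $z$ moves with velocity $(\dot x,\dot y)$ and $u_z(t)=\dot y-t\dot x$, then $u_z(t)/(z_x-r_x)$ is the derivative of the slope from $r$ to $z$. So a flex is an infinitesimal motion that preserves the collinearities while the labels stay fixed.

A frame is \emph{flexible} if, for each right vertex $q$, the linear map $u\mapsto u_q$ from flexes to polynomials of degree at most one is onto.

\begin{lemma}\label{lem:rigid}
For each $s$ there is $d$ with the following property. For every $s\times s$ matrix of labels there are curves $\Gamma_1,\dots,\Gamma_s$ of degree at most $d$ such that every frame with these labels is flexible or has $q_j\in\Gamma_j$ for some $j$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset(\C^2)^{2s}$ consist of all tuples for which the slopes from $r_{ij}$ to $p_i$ and to $q_j$ are finite and equal, for all $i,j$. Flexes are defined at every point of $\Sigma$. Let $\Sigma_j$ be the constructible subset on which $u\mapsto u_{q_j}$ is not onto. Tangent vectors to a smooth stratum of $\Sigma_j$ are flexes, so the projection of the stratum to $q_j$ has rank at most one everywhere. The projection of $\Sigma_j$ therefore has dimension at most one. Its complexity is bounded in terms of $s$, so it lies in a curve of bounded degree.
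\end{proof}

\begin{lemma}\label{lem:flexible}
For each $k\ge3$ there is $s$ such that every flexible $s$-frame has $k$ left vertices and $k$ right vertices in a common container.
\end{lemma}

\begin{proof}
Choose two generic flexes $u,u'$. At each right vertex, $u_q$ and $u'_q$ are linearly independent, and both sides of \eqref{eq:flex} are nonzero for $u$ on every pair of the frame. Attach to each left vertex the datum $(p,u_p,u_p',A_p)$, and to each right vertex the datum $(q,u_q,u_q',-A_q)$. These data $(z,u,u',A)$ lie in a fixed affine space. Call two data \emph{related} if their vectors $(u,u',A)$, evaluated at the slope between their points, are linearly dependent. After clearing denominators this is a system of polynomial equations of bounded degree. By \eqref{eq:segre} and \eqref{eq:flex}, every left datum is related to every right datum.

\medskip\noindent\textbf{Passing to curves.}
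Let $\mathcal Y$ be the set of data related to all our left data, and let $\mathcal X$ be the set of data related to all of $\mathcal Y$. Both are defined by equations of bounded degree, so they have $O(1)$ irreducible components. For $s$ large, one component of $\mathcal X$ contains $k+K+1$ left data and one component of $\mathcal Y$ contains $k+K+1$ right data.

Any finite subset of a positive-dimensional irreducible variety lies on an irreducible curve in that variety (see \cite[Corollary 1.9]{CP}). We obtain irreducible curves $X,Y$ through these data, with every point of $X$ related to every point of $Y$. Their images in the plane are dense in irreducible curves $\gamma,\gamma'$. Neither of these is a line, since $P$ is an arc.

For a generic datum of $X$ or $Y$, let $c_z$ be the closure of the graph of $(u'/u,A/u)$ over $z^*$. This is a curve in $(\CP^2)^*\times\CP^1\times\CP^1$. For generic data $p\in X$ and $q\in Y$, the curves $c_p$ and $c_q$ meet over the line $pq$. These meeting points are dense in an irreducible surface, which dominates the dual plane and contains the generic curves of both families.

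\medskip\noindent\textbf{The degree of the surface.}
Let $S$ be a resolution of this surface. Let $L$ be the pullback of the class of a line in the dual plane, and let $C,C'$ be the numerical classes of the strict transforms of generic $c_p,c_q$. Both families move, so $C$ and $C'$ are nef. We also have
\[
L\cdot C=L\cdot C'=1,\qquad C\cdot C'\ge1.
\]
The Hodge index theorem gives
\[
2L^2\le L^2\,(C+C')^2\le\bigl(L\cdot(C+C')\bigr)^2=4.
\]
Thus $S\to(\CP^2)^*$ has degree $L^2\in\{1,2\}$.

\medskip\noindent\textbf{Case 1: $L^2=1$.}
There are rational functions $\theta_1,\theta_2$ on the dual plane with $\theta_1|_z=u'/u$ and $\theta_2|_z=A/u$ for generic data of $X$ and $Y$. Because $\gamma$ and $\gamma'$ are not lines, a generic $z^*$ in either family avoids any given finite set.

On a generic $q^*$ the function $\theta_1$ has degree one. Hence $\theta_1=\mu'/\mu$ for independent polynomials $\mu,\mu'$ of degree at most one, and $u$ is a multiple of $\mu|_z$ for generic data of both curves. The rational function $B=\mu\theta_2$ then restricts on $z^*$ to a multiple of $A$. Regarded as a rational section of $\mathcal O(K+1)$, it has no pole on a generic $q^*$, so it has no polar curve. Thus $B$ is a nonzero polynomial of degree at most $K+1$.

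Linear dependence of $A$ and $B|_z$ is a closed condition, so it holds on all of $X$ and $Y$. At most $K+1$ points $z$ have $B|_z=0$. Our other chosen vertices lie in $S_B$.

\medskip\noindent\textbf{Case 2: $L^2=2$.}
Equality holds throughout, so $C^2=C'^2=0$ and $L\equiv C+C'$. Distinct generic curves of one family are therefore disjoint on $S$. A generic line of the original plane has two preimages in $S$, and each of its intersections $p$ with $\gamma$ gives a curve $c_p$ through one of them. Hence $\gamma$ is a conic.

For generic $p$, the pullback of $p^*$ is $c_p+D$, where $D$ is effective and $D\equiv C'$. Some component $D_0$ of $D$ maps onto $p^*$, and $D_0\cdot C'=0$. A generic point of $D_0$ lies on some $c_q$, and so $D_0=c_q$. This gives $p\in\gamma'$. Therefore $\gamma=\gamma'$, and all our chosen vertices lie on this conic.
\end{proof}

\section{Coarse structure lemma}\label{sec:coarse}

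\subsection{Dense systems}
A \emph{system at scale $m$} consists of a set $R'\subset R$ with $|R'|\le m$ and disjoint sets $E_i$ of simple pairs with labels in $R'$. We call the $E_i$ \emph{blocks}. The \emph{vertices} of a block are the points occurring in its pairs. The system is \emph{dense} if
\begin{itemize}
\item it has at least $n^{1-o(1)}m$ pairs in total, and
\item every block has at most $n^{o(1)}m$ vertices and at least $n^{-o(1)}m^2$ pairs.
\end{itemize}
One system \emph{refines} another if each of its blocks is contained in a block of the other.

\begin{lemma}\label{lem:refine}
Fix $0<\theta'<\theta\le1$. Every dense system at scale $n^{\theta+o(1)}$ has a dense refinement at scale $n^{\theta'+o(1)}$.
\end{lemma}

The proof is in Appendix~\ref{app}. The useful feature is that all the blocks draw their labels from one small set.

\subsection{Finding curves}
Let $k=\kappa+3$. Take $s$ from Lemma~\ref{lem:flexible}, and then $d\ge3$ from Lemma~\ref{lem:rigid}. These constants depend only on $K$.

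\begin{lemma}[Coarse structure lemma]\label{lem:coarse}
Fix $\varepsilon\in(0,1)$, and call an irreducible curve \emph{rich} if it has degree at most $d$ and contains at least $n^{1-\varepsilon}$ points of $P$. Then all but $o(n)$ points of $P$ lie on rich curves.
\end{lemma}

\begin{proof}
Suppose that the set $Q$ of points of $P$ on no rich curve has $\Omega(n)$ elements. Call a class \emph{large} if it has at least $n^{0.6}$ points. Let $E$ be the set of simple pairs $(p,q)$ with $q\in Q$ which lie in no large class.

We first check that $|E|=\Omega(n^2)$ along a subsequence. By Lemma~\ref{lem:overlap}, only $o(n)$ points lie in two large classes. If $|E|=o(n^2)$, some $q\in Q$ would lie in just one large class and would share it with $(1-o(1))n$ points. This contradicts Lemma~\ref{lem:noclass}.

\medskip\noindent\textbf{Removing containers.}
Say that a dense system at scale $n^{\theta+o(1)}$ is \emph{clean} if no pair of a block lies in a container holding $n^{0.6\theta}$ or more vertices of that block.

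A conic through a point of $Q$ has fewer than $n^{1-\varepsilon}$ points of $P$. By Lemma~\ref{lem:overlap}, at most $2n^{2-\varepsilon}$ pairs of $E$ lie on conics with at least $n^{0.6}$ points. After deleting them, $E$ is a clean system with one block and $\theta=1$.

Given a clean system with exponent $\theta$, refine it by Lemma~\ref{lem:refine} to exponent $\theta'=3\theta/4$. A container through a pair of a new block holds fewer than $n^{0.6\theta}=n^{0.8\theta'}$ of its vertices. By Lemma~\ref{lem:overlap}, those which hold at least $n^{0.6\theta'}$ vertices account for at most $n^{1.8\theta'+o(1)}$ pairs of the block. This is a negligible fraction of the block, and deleting these pairs leaves a clean system. After a bounded number of rounds we have a clean system with $s^2\theta<\varepsilon/2$.

\medskip\noindent\textbf{Counting frames.}
Each block has $n^{\theta+o(1)}$ vertices and $n^{2\theta+o(1)}$ pairs. By H\"older's inequality it contains $n^{2s\theta+o(1)}$ tuples $(p_i;q_j)$ with all the pairs $(p_i,q_j)$ in the block. Only a negligible fraction of them repeat a vertex.

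Suppose that a frame in the block has $k$ left and $k$ right vertices in one container. Given its type, that container is determined by $\kappa+1$ of these vertices. Since the system is clean, there are then fewer than $n^{0.6\theta}$ choices for a further vertex in it. So at most $n^{(2s-0.4)\theta+o(1)}$ frames of the block are of this kind. By Lemma~\ref{lem:flexible}, the remaining $n^{2s\theta+o(1)}$ frames are not flexible.

There are at least $n^{1-\theta-o(1)}$ blocks, so we have at least $n^{1-o(1)}$ frames which are not flexible. There are at most $n^{s^2\theta+o(1)}$ label matrices. Hence at least $n^{1-\varepsilon/2-o(1)}$ of these frames have the same labels.

By Lemma~\ref{lem:rigid}, each of these frames has $q_j\in\Gamma_j$ for some $j$. A frame is determined by its labels and one vertex. Since $q_j\in Q$, any component of $\Gamma_j$ containing $q_j$ has fewer than $n^{1-\varepsilon}$ points of $P$. So there are at most $sd\,n^{1-\varepsilon}$ such frames, a contradiction.
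\end{proof}

\section{Intermediate structure lemma}\label{sec:inter}

We now reduce to a single cubic. We need the following incidence estimate.

\begin{theorem}[Sheffer, Szab\'o and Zahl \cite{SSZ}]\label{thm:SSZ}
Let $D\ge1$, $b=D^2+1$ and $\eta>0$. The number of incidences between $M$ points and $N$ distinct irreducible curves of degree at most $D$ in $\C^2$ is
\[
O_{D,\eta}\Bigl(M^{\frac b{2b-1}+\eta}N^{\frac{2b-2}{2b-1}}+M+N\Bigr).
\]
\end{theorem}

By a generic linear projection, the same bound holds for curves in any $\C^j$.

\subsection{Locating the labels}
Theorem~\ref{thm:RSZ} needs all three sets to lie on curves, and so far we know nothing about the position of $R$. We supply this by composing correspondences, as in Elekes and Szab\'o~\cite{ES}.

\begin{lemma}\label{lem:labels}
There is $\eta=\eta(d)>0$ such that the following holds for large $n$. Let $\gamma_1,\gamma_2$ be irreducible curves with degrees in $[2,d]$, and let $E\subset\gamma_1\times\gamma_2$ be a set of at least $n^{2-\eta}$ simple pairs. Then some irreducible curve $\gamma_3$ contains the labels of at least $n^{1.9}$ pairs of $E$, and $\gamma_1\cup\gamma_2\cup\gamma_3$ is a cubic.
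\end{lemma}

\begin{proof}
Discard the labels used by fewer than $n^{1-\eta}/4$ pairs. At least half of $E$ remains. By Cauchy--Schwarz there are $\Omega(n^{3-2\eta})$ triples $(p,p',q)$ with $p\ne p'$ and $(p,q),(p',q)\in E$.

For $r,r'\in\C^2$, let $D_{r,r'}$ be the set of $(p,p')\in\gamma_1^2$ for which there is $q\in\gamma_2$ with the following properties: $p,p',q$ are not collinear, $r\in pq\setminus\{p,q\}$, and $r'\in p'q\setminus\{p',q\}$. Both projections of $D_{r,r'}$ to $\gamma_1$ have finite fibres. Its closure therefore consists of $O(1)$ points and $O(1)$ irreducible curves of degree at most some $D=D(d)$, none of them the diagonal. Each triple $(p,p',q)$ above gives a different incidence $(p,p')\in D_{r,r'}$, where $r,r'$ are its two labels. The isolated points account for $O(n^2)$ of these incidences.

\medskip\noindent\textbf{A curve that occurs often.}
For a curve $\Delta$, let $Y_\Delta$ be the set of $(r,r')$ such that $\Delta$ is a component of the closure of $D_{r,r'}$. Let $\nu$ be the maximum over $\Delta$ of the number of pairs of remaining labels in $Y_\Delta$. At most $O(n^2/j)$ curves $\Delta$ occur for $j$ or more pairs of labels. Apply Theorem~\ref{thm:SSZ} to these curves and the points of $(P\cap\gamma_1)^2$, and sum over $j\le\nu$. With $b=D^2+1$ we get
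\[
n^{3-2\eta}=O\Bigl(n^{3+2\eta}(\nu/n)^{\frac1{2b-1}}+\nu n^2\Bigr).
\]
Thus $\nu\ge n^{1-8b\eta}$. Fix a curve $\Delta$ attaining $\nu$.

Given $r$, consider the triples $(p,p',q)$ with $(p,p')\in\Delta$, $p\neq r$ and $q\in\gamma_2\cap pr$. They form $O(1)$ curves. If $(r,r')\in Y_\Delta$, then $r'$ lies on all the lines $p'q$ along one of these curves. These lines vary, because $p'$ moves along $\gamma_1$, which is not a line. So $r$ determines $r'$ up to $O(1)$ choices, and by symmetry $r'$ determines $r$ up to $O(1)$ choices.

\medskip\noindent\textbf{The set $Y_\Delta$ has dimension at most one.}
Suppose it has dimension two. The tuples $(r,r',p,p',q)$ as above, with $(r,r')\in Y_\Delta$ and $(p,p')\in\Delta$, then have a component which is generically finite over $(r,p)\in\C^2\times\gamma_1$. Near a generic point of this component we can write $r'=g(r)$ and $p'=f(p)$, where $g$ is a local biholomorphism. The point $q$ is a transversal intersection of the line $pr$ with $\gamma_2$, and it stays fixed as $r$ moves along that line. Hence $g$ maps the line $pq$ locally into the line $f(p)q$.

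The lines $pq$ fill an open subset of the dual plane. The preimages of lines under $g$ solve an equation $y''=F(x,y,y')$ with $F$ a polynomial of degree at most three in $y'$. Here $F$ vanishes on an open set, so it vanishes identically. Thus $g$ takes all lines to lines and is a projective map.

Now fix $q$ and vary $p$. We see that $g$ maps infinitely many lines through $q$ to lines through $q$, so $g(q)=q$. This holds on an open piece of $\gamma_2$, which is not a line, and therefore $g$ is the identity. Then $p'$ lies on the line $pq$, contrary to the definition of $D_{r,r'}$.

\medskip
The projection of $Y_\Delta$ to $r$ is thus contained in a curve of bounded degree. One component $\gamma_3$ of this curve contains $\Omega(\nu)$ remaining labels, and hence the labels of $\Omega(n^{2-(8b+1)\eta})$ pairs. Take $\eta=1/(100b)$. Since $1.9>11/6$, Theorem~\ref{thm:RSZ} shows that $\gamma_1\cup\gamma_2\cup\gamma_3$ is a cubic.
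\end{proof}

\subsection{One cubic}

\begin{lemma}[Intermediate structure lemma]\label{lem:inter}
There is an irreducible curve $\gamma$ containing all but $o(n)$ points of $P$, and one of the following holds.
\begin{itemize}
\item $\gamma$ is a cubic, and all but $o(n^2)$ simple pairs have their label on $\gamma$.
\item $\gamma$ is a conic, and all but $o(n^2)$ simple pairs have their label on one line $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:coarse} with $\varepsilon=\eta/3$. No rich curve is a line. Between any two rich curves, equal or not, there are at least $n^{2-\eta}$ simple pairs. By Lemma~\ref{lem:labels}, their union is contained in a cubic. So there is exactly one rich curve $\gamma$, and it is a conic or a cubic.

\medskip\noindent\textbf{Case 1: $\gamma$ is a cubic.}
Apply Lemma~\ref{lem:labels} to the simple pairs on $\gamma$ whose labels lie off $\gamma$. The conclusion would force $\gamma_3=\gamma$, so there are fewer than $n^{2-\eta}$ such pairs.

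\medskip\noindent\textbf{Case 2: $\gamma$ is a conic.}
Different lines give different group structures on $\gamma$, and we show, as in \cite{Coh}, that $P$ respects only one of them. Each point $r\notin\gamma$ defines a M\"obius involution $\sigma_r$ of $\gamma$, which swaps the two points of $\gamma$ on each line through $r$. Let $R_1$ be the set of $r\in R\setminus\gamma$ that label at least $3n/4$ pairs on $\gamma$. There are $(1-o(1))n^2$ simple pairs on $\gamma$, and each label serves at most $n$ of them. Hence $|R\setminus R_1|=o(n)$.

For $r,r'\in R_1$, the map $\sigma_r\sigma_{r'}$ sends at least $n/2$ points of $P\cap\gamma$ into $P\cap\gamma$. Graphs of M\"obius transformations are irreducible curves of degree at most two. Theorem~\ref{thm:SSZ}, applied to $(P\cap\gamma)^2$, shows that only $n^{1+o(1)}$ transformations have this property.

For $r\ne r'$, the product $\sigma_r\sigma_{r'}$ determines the line $rr'$. To see this, identify the plane with $\mathbb P(\mathfrak{sl}_2)$ so that $\gamma$ is the conic of nilpotent matrices and $\sigma_r$ has matrix $r$. The traceless part of the matrix product is $\frac12[r,r']$, which is nonzero and is orthogonal to $r$ and $r'$ under the trace form. Therefore $R_1$ spans at most $n^{1+o(1)}$ lines.

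Lemma~\ref{lem:labels}, applied to the pairs on $\gamma$ with labels in $R_1$, gives a line $\ell$ containing at least $n^{0.9}$ points of $R_1$. If $j=\lceil n^{0.2}\rceil$ points of $R_1$ lay off $\ell$, then $R_1$ would span at least $j(n^{0.9}-j)$ lines, which is too many. So only $o(n)$ points of $R$ lie off $\ell$, and they label $o(n^2)$ pairs.
\end{proof}

\section{Detailed structure lemma}

In the first case of Lemma~\ref{lem:inter} put $X=\gamma$ and $\gamma_3=\gamma$. In the second put $X=\gamma\cup\ell$ and $\gamma_3=\ell$. Take $\rho$ and $G$ from Theorem~\ref{thm:group}.

\begin{proposition}[Green and Tao {\cite[Proposition A.5]{GT}}]\label{prop:GT}
There is an absolute constant $c>0$ with the following property. Let $A,B,C$ be subsets of an abelian group whose sizes are within $J\le cn$ of $n$. If $a+b\in C$ for all but $Jn$ pairs $(a,b)\in A\times B$, then there are a subgroup $H$ and elements $x,y$ such that
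\[
|A\,\Delta\,(x+H)|,\quad|B\,\Delta\,(y+H)|,\quad|C\,\Delta\,(x+y+H)|\ \le\ 7J.
\]
\end{proposition}

\begin{lemma}[Detailed structure lemma]\label{lem:detailed}
There are a finite subgroup $H\subset G$ and an element $a\in G$ such that
\[
P_0=\gamma\cap\rho^{-1}(a+H),\qquad R_0=\gamma_3\cap\rho^{-1}(-2a+H)
\]
form a coset configuration with $|P\,\Delta\,P_0|+|R\,\Delta\,R_0|=o(n)$.
\end{lemma}

\begin{proof}
Let $A$ be the image under $\rho$ of the points of $P\cap\gamma$ that are smooth on $X$. Let $C$ be the image under $-\rho$ of the points of $R\cap\gamma_3$ that are smooth on $X$. By B\'ezout's theorem, a line through two smooth points of $X$ on $\gamma$ misses the singular locus of $X$. So Lemma~\ref{lem:inter} shows that all but $o(n^2)$ sums of two elements of $A$ lie in $C$. In particular $|C|\ge(1-o(1))n$, while $|C|\le n+K$.

Apply Proposition~\ref{prop:GT} with $B=A$ and $J=o(n)$. The cosets $x+H$ and $y+H$ both almost coincide with $A$, so they are the same coset $a+H$. This gives the estimate.

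The sets $P_0$ and $R_0$ cannot be equal, because $P$ and $R$ are disjoint. If $X$ is irreducible, it follows that $3a\notin H$, and we have an example of type (ii). If $X$ is reducible, then $G=\C^\times$, since $\C$ has no nontrivial finite subgroup. In suitable coordinates $\gamma$ is $xy=1$, the line $\ell$ is at infinity, and $P_0=\{(\zeta,\zeta^{-1}):\zeta^{|H|}=1\}$. This is a linear image of a regular polygon, and $R_0$ is its set of directions.
\end{proof}

\section{Concluding the argument}\label{sec:end}

It remains to remove the $o(n)$ exceptional points. We use the following consequence of the group law. A line through $p\in P_0$ and $r\in R_0$ meets $X$ in a third point of $P_0$, and this point equals $p$ only if the line is tangent to $\gamma$ at $p$.

\subsection{$P$ is contained in $P_0$}
Suppose $z\in P\setminus P_0$. The lines joining $z$ to the points $p\in P\cap P_0$ are distinct, and they are pierced by distinct points of $R$. So $(1-o(1))n$ of them contain a point of $R_0$. At most six of these are tangent to $\gamma$ at $p$. Each of the others contains a point $p'\in P_0$ different from $p$ and $z$. Since $P$ is an arc, $p'\notin P$. The points $p'$ are distinct, so $|P_0\setminus P|\ge(1-o(1))n$. This contradicts Lemma~\ref{lem:detailed}.

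\subsection{$R_0$ is contained in $R$}
Suppose $r\in R_0\setminus R$. The lines through $r$ match up all but $O(1)$ points of $P_0$. Hence $(1/2-o(1))n$ of these lines contain two points of $P$. Each such line meets $X$ only in these two points and $r$, so it is pierced by a point of $R\setminus R_0$. Different lines need different points, and again we contradict Lemma~\ref{lem:detailed}.

Thus $P\subset P_0$ and $R_0\subset R$ for large $n$, contrary to our choice of $(P,R)$. Finally, $n\le|P_0|=|R_0|\le|R|$, so both inclusions are equalities when $|R|\le n$. This proves Theorem~\ref{thm:main}.

\subsection{Six points}
\begin{proof}[Proof of Proposition~\ref{prop:six}]
Let $\varphi=(1+\sqrt5)/2$, and let $P$ consist of the six axes of an icosahedron:
\[
[0:\pm1:\varphi],\qquad[\pm1:\varphi:0],\qquad[\varphi:0:\pm1].
\]
Three of the fifteen pairs span the coordinate lines. Sign changes and cyclic shifts of the coordinates act transitively on the other twelve pairs. One of those spans the line $-\varphi^2x+\varphi y-z=0$, which contains $[1:1:-1]$ and no third point of $P$. Hence $P$ is an arc, and it is pierced by the six points
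\[
[1:\pm1:\pm1],\qquad[0:0:1],\qquad[1:0:0].
\]

The ten points $P\cup\{[1:\pm1:\pm1]\}$ are invariant under sign changes. If a nonzero cubic form vanished on them, so would one that is an eigenvector for all sign changes. Up to scaling and a cyclic shift, such a form is $xyz$ or $x(ax^2+by^2+cz^2)$. The first does not vanish at $[1:1:1]$. The second would need
\[
a+b\varphi^2=a\varphi^2+c=a+b+c=0.
\]
Since $\varphi^2+\varphi^{-2}=3$, these equations force $a=b=c=0$. A projective transformation moves the example into the affine plane.
\end{proof}

\appendix
\section{Proof of the refinement lemma}\label{app}

We prove Lemma~\ref{lem:refine} by repeated polynomial partitioning of bounded degree, using transversality as in \cite{ST}. We need three standard facts, in ambient dimension at most eight.
\begin{itemize}
\item A semialgebraic set of bounded complexity is a union of $O(1)$ cells of bounded complexity. Each cell is a $C^1$ manifold, and a cell of dimension $j$ projects homeomorphically onto an open subset of a coordinate space $\R^j$ \cite{vdD}.
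\item For $N$ points in $\R^j$ and any $D\ge1$, there is a nonzero polynomial of degree at most $D$ whose zero set has a complement with $O(D^j)$ components, each containing $O(N/D^j)$ of the points \cite[Theorem 4.1]{GK}.
\item A semialgebraic set of dimension $j$ and bounded complexity lies in a real variety of dimension $j$ and bounded degree. Removing the zero set of a polynomial of degree $O(D)$ from that variety leaves $O(D^j)$ components \cite{BB}, \cite[Theorem A.2]{ST}.
\end{itemize}

\subsection{The lift}
For $p\in P$ define two smooth surfaces in $\C^4=\R^8$:
\[
Y_p^\pm=\Bigl\{(r,t,y):\ r\in\C^2,\ r_x\ne p_x,\ t=\frac{r_y-p_y}{r_x-p_x},\ y=\pm\frac{A_p(t)}{p_x-r_x}\Bigr\}.
\]
They have bounded complexity and are graphs over $r$. By Lemma~\ref{lem:segre}, a simple pair $(p,q)$ with label $r$ gives a point $(r,t,y)\in Y_p^+\cap Y_q^-$ with $y\ne0$. We call this point the \emph{lift} of the pair. Distinct pairs have distinct lifts.

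The two tangent spaces at the lift meet only in zero. Indeed, a common tangent vector satisfies
\[
dt=\frac{dr_y-t\,dr_x}{r_x-p_x}=\frac{dr_y-t\,dr_x}{r_x-q_x},
\]
so $dt=0$ and $dr_y=t\,dr_x$. It then satisfies
\[
dy=\frac{y\,dr_x}{p_x-r_x}=\frac{y\,dr_x}{q_x-r_x},
\]
so $dr_x=0$, and the vector vanishes.

\subsection{One step}
For a system at scale $m$, let $e$ be the total number of pairs and $b$ the largest size of a block. Let $v$ be the sum over blocks of the number of distinct first entries, and define $v'$ in the same way with second entries. Put
\[
\alpha=\frac{nm}e,\qquad\beta=\frac{vm}e,\qquad\beta'=\frac{v'm}e,\qquad\omega=\frac b{m^2}.
\]
A point is the first entry of at most $m$ pairs, and the second entry of at most $m$ pairs. Hence $\alpha,\beta,\beta'\ge1$.

\begin{lemma}\label{lem:step}
For every $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that every system at scale $m$ with $\alpha<m/C_\varepsilon$ has a refinement at scale $m/M$, for some $M\in[2,C_\varepsilon]$, in which each of $\alpha$, $\beta$, $\beta'$ and $\beta\beta'\omega$ has grown by a factor of at most $M^\varepsilon$.
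\end{lemma}

\begin{proof}
We maintain a semialgebraic set $W\subset\R^4$ containing the labels, and for each block a semialgebraic set $Z_i\subset\R^8$ containing its lifts. Initially these are the whole spaces. The following procedure may restart a bounded number of times. In each round, $C$ denotes a constant which depends on the earlier rounds but not on the degree $D$ chosen in the current one.

\medskip\noindent\textbf{Choosing cells.}
Decompose into cells and apply the pigeonhole principle. After keeping a fraction $1/C$ of the pairs, we may assume that $W$ is a cell of dimension $w$, and that the $Z_i\subset W\times\R^4$ are cells of a common dimension $j$. We have $w\ge1$. Otherwise there is only one label, so $e\le Cn$ for the original system, contrary to the hypothesis on $\alpha$.

Next decompose all the sets $Y_p^\pm\cap Z_i$ into cells. After another loss of a factor $C$, there are integers $a,a'$ such that the lift of every pair $(p,q)\in E_i$ lies in an $a$-dimensional cell of $Y_p^+\cap Z_i$ and in an $a'$-dimensional cell of $Y_q^-\cap Z_i$. These cells project injectively into $W$. Their tangent spaces at the lift are independent subspaces of the tangent space of $Z_i$. Therefore
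\begin{equation}\label{eq:dims}
a\le w,\qquad a'\le w,\qquad a+a'\le j.
\end{equation}

\medskip\noindent\textbf{Partitioning.}
Choose $D$ large in terms of $C$ and $\varepsilon$. Use the coordinate projections of the cells to $\R^w$ and $\R^j$. Partition the labels in $W$ by a polynomial $g$, and the lifts in each $Z_i$ by a polynomial $f_i$, all of degree at most $D$. If $j=0$, take $f_i=1$.

Suppose that a quarter of the pairs have their label in $\{g=0\}$. Then keep only those pairs, replace $W$ by $W\cap\{g=0\}$, and restart. Similarly, if a quarter of the pairs have their lift in the corresponding set $\{f_i=0\}$, keep only those, replace each $Z_i$ by $Z_i\cap\{f_i=0\}$, and restart. Each restart lowers $w+j$, so there are at most twelve.

In the final round, half of the pairs avoid both zero sets, and we keep these. The polynomial $g$ divides their labels into at most $CD^w$ clusters, each of size at most $m_1=Cm/D^w$. Split every block according to the cluster of the label and the component of $\{f_i\ne0\}$ containing the lift. Each new block has at most $Cb/D^j$ pairs.

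The pairs of $E_i$ with first entry $p$ have their lifts in a set of dimension $a$ and bounded complexity. So $p$ is a first entry in at most $CD^a$ of the pieces of $E_i$. Summed over all clusters, the new value of $v$ is at most $CD^av$. In the same way the new value of $v'$ is at most $CD^{a'}v'$.

By Markov's inequality, there is one cluster whose blocks have parameters
\[
e_1\ge\frac e{CD^w},\qquad\frac{v_1}{e_1}\le CD^a\,\frac ve,\qquad\frac{v_1'}{e_1}\le CD^{a'}\frac{v'}e.
\]
These blocks form a system at scale $m_1$ with
\[
\alpha_1\le C\alpha,\qquad\beta_1\le CD^{a-w}\beta,\qquad\beta_1'\le CD^{a'-w}\beta',\qquad\omega_1\le CD^{2w-j}\omega.
\]
By \eqref{eq:dims}, each of $\alpha,\beta,\beta',\beta\beta'\omega$ has grown by a factor of at most $C$. Since $M=m/m_1\ge D/C$, this factor is at most $M^\varepsilon$ for $D$ large enough. All the degrees used are bounded in terms of $\varepsilon$ and $K$.
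\end{proof}

\subsection{Iteration}
\begin{proof}[Proof of Lemma~\ref{lem:refine}]
In a dense system, $\alpha,\beta,\beta',\omega\le n^{o(1)}$. Fix $\varepsilon<\theta'/2$, and apply Lemma~\ref{lem:step} until the scale first drops below $n^{\theta'}$. Throughout this process
\[
\alpha,\ \beta,\ \beta',\ \beta\beta'\omega\ \le\ n^{\varepsilon+o(1)},
\]
so the hypothesis of that lemma continues to hold. Since $\beta,\beta'\ge1$, the same bound holds for $\omega$. Letting $\varepsilon$ tend to zero slowly, we obtain a refinement at a scale $m=n^{\theta'+o(1)}$ with $\alpha,\beta,\beta',\omega\le\lambda$ for some $\lambda=n^{o(1)}$.

Discard each block in which the number of pairs is less than $m/(4\lambda)$ times the number of first entries, or less than $m/(4\lambda)$ times the number of second entries. This loses at most half of the pairs. A remaining block $E_i$ has at most $8\lambda|E_i|/m\le8\lambda^2m$ vertices. It has at least $m/(4\lambda)$ first entries, and hence at least $m^2/(16\lambda^2)$ pairs. The resulting system is dense.
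\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKPR} E. Ackerman, K. Buchin, C. Knauer, R. Pinchasi and G. Rote, \emph{There are not too many magic configurations}, Discrete Comput. Geom. 39 (2008).

\bibitem{BB} S. Barone and S. Basu, \emph{Refined bounds on the number of connected components of sign conditions on a variety}, Discrete Comput. Geom. 47 (2012).

\bibitem{Bar} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998).

\bibitem{BMM} A. Blokhuis, G. Marino and F. Mazzocca, \emph{Generalized hyperfocused arcs in $PG(2,p)$}, J. Combin. Des. 22 (2014).

\bibitem{CP} F. Charles and B. Poonen, \emph{Bertini irreducibility theorems over finite fields}, J. Amer. Math. Soc. 29 (2016).

\bibitem{Coh} A. Cohen, \emph{Sylvester--Gallai configurations on algebraic curves in $\C^2$}, arXiv preprint, August 2025.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

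\bibitem{DSW} Z. Dvir, S. Saraf and A. Wigderson, \emph{Improved rank bounds for design matrices and a new proof of Kelly's theorem}, Forum Math. Sigma 2 (2014).

\bibitem{ES} G. Elekes and E. Szab\'o, \emph{How to find groups? (and how to use them in Erd\H{o}s geometry?)}, Combinatorica 32 (2012).

\bibitem{EP} P. Erd\H{o}s and G. Purdy, \emph{Some combinatorial problems in the plane}, J. Combin. Theory Ser. A 25 (1978).

\bibitem{For} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002).

\bibitem{GT} B. Green and T. Tao, \emph{On sets defining few ordinary lines}, Discrete Comput. Geom. 50 (2013).

\bibitem{GK} L. Guth and N. H. Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015).

\bibitem{Jam} R. E. Jamison, \emph{Few slopes without collinearity}, Discrete Math. 60 (1986).

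\bibitem{KP} C. Keller and R. Pinchasi, \emph{On sets of $n$ points in general position that determine lines that can be pierced by $n$ points}, Discrete Comput. Geom. 64 (2020); arXiv:1908.06390.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.

\bibitem{MP} M. Makhul and R. Pinchasi, \emph{On sets of points in general position that lie on a cubic curve in the plane and determine lines that can be pierced by few points}, arXiv:2110.06179.

\bibitem{Mil} L. Mili\'cevi\'c, \emph{Classification theorem for strong triangle blocking arrangements}, Publ. Inst. Math. (Beograd) 107 (2020).

\bibitem{Pach} J. Pach, \emph{Midpoints of segments induced by a point set}, Geombinatorics 13 (2003).

\bibitem{Pil} C. Pilatte, \emph{On the sets of $n$ points forming $n+1$ directions}, Electron. J. Combin. 27 (2020); arXiv:1811.01055.

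\bibitem{RSZ} O. E. Raz, M. Sharir and F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes--Szab\'o theorem revisited}, Duke Math. J. 165 (2016).

\bibitem{Seg} B. Segre, \emph{Ovals in a finite projective plane}, Canad. J. Math. 7 (1955).

\bibitem{SSZ} A. Sheffer, E. Szab\'o and J. Zahl, \emph{Point-curve incidences in the complex plane}, Combinatorica 38 (2018).

\bibitem{Sol} J. Solymosi, \emph{On the structure of pointsets with many collinear triples}, arXiv:2206.00889.

\bibitem{ST} J. Solymosi and T. Tao, \emph{An incidence theorem in higher dimensions}, Discrete Comput. Geom. 48 (2012).

\end{thebibliography}

\end{document}
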